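\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\un}{\underline{n}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
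\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lspan}{span}

\begin{document}
\title[Intertwiner spaces between $S_n$ and $H_n^+$]{The intertwiner spaces of quantum groups between $S_n$ and $H_n^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maaßen determined the intertwiner spaces of the group-theoretical quantum groups, that is, of the quantum groups $S_n\subseteq G\subseteq H_n^+$ whose squared generators are central. In this article we drop the centrality assumption. If $n$ is large compared with the degree, then every other such $G$ has a basis of intertwiners whose leading terms form one of an explicit list of categories of partitions. For $n\geq 6$ we obtain classifications in all degrees in two cases, one of which includes all group-theoretical quantum groups and infinitely many new ones. We also show that a quantum group strictly between $S_n$ and $S_n^+$ has the same intertwiners as $S_n^+$ in all degrees below $n/42$.
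\end{abstract}

\maketitle

\section*{Introduction}
The compact matrix quantum groups introduced by Woronowicz in 1987 are determined by their intertwiner spaces \cite{Wo87,Wo88}. For a quantum group $S_n\subseteq G\subseteq O_n^+$ it suffices to know the spaces $\Fix_k(G):=\Hom_G(0,k)$. Their elements are linear combinations of vectors $T_p$ indexed by the partitions of $k$ points. In 2009, Banica and Speicher \cite{BS09} called $G$ \emph{easy} if these spaces are spanned by vectors $T_p$, and Raum and Weber \cite{RW16} completed the classification of easy quantum groups. The last ones to be found were the quantum groups $H_n^{\{l\}}$, $1\leq l\leq\infty$, with categories of partitions
\[ \Pi_l=\langle \pi_j\mid j\in\NN,\ j\leq l\rangle,\qquad \pi_j=a_1\cdots a_j\,a_j\cdots a_1\,a_1\cdots a_j\,a_j\cdots a_1 . \]
Here $H_n^{\{1\}}$ is the free hyperoctahedral quantum group $H_n^+$ of \cite{BBC07}.

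Much less is known without easiness, even for $S_n\subseteq G\subseteq H_n^+$. Such a $G$ is \emph{group-theoretical} if the squares $u_{ij}^2$ of its generators are central. Raum and Weber \cite{RW15} classified these quantum groups by $S_n$-invariant normal subgroups of $\ZZ_2^{*n}$. Maaßen \cite{Ma20} described their intertwiner spaces by skew categories of partitions, as a step towards Banica's problem of classifying all $S_n\subseteq G\subseteq H_n^+$. Gromada \cite{Gr20} extended the description to other permutation groups, still with central squares.

Banica's problem contains the conjecture of Banica and Bichon \cite{BB09} that no quantum group lies strictly between $S_n$ and $S_n^+$. This is known for $n\leq5$ \cite{BB09,Ba21}. For general $n$, McCarthy \cite{Mc26} showed that a counterexample agrees with $S_n^+$ in degrees $k\leq 6$, improving on an argument of Freslon and Speicher for $k\leq5$.

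Our first result treats all of $S_n\subseteq G\subseteq H_n^+$, with no assumption on the squares.

\begin{theoremintro}[Theorem \ref{ThMain1}]
For all $k\in\NN$ and $\eps>0$ there is $n_0$ such that every quantum group $S_n\subseteq G\subseteq H_n^+$ with $n\geq n_0$ satisfies one of the following.
\begin{enumerate}
\item $G$ is group-theoretical.
\item $\Fix_j(G)=\Fix_j(E)$ for all $j\leq k$, where $E$ is one of $S_n^+$, $S_n^+\times\ZZ_2$, $H_n^+$ and $H_n^{\{2\}}$.
\item The squares $u_{ij}^2$ commute, and there is $3\leq l\leq\infty$ such that for all $j\leq k$ the space $\Fix_j(G)$ has a basis $(f_p)_{p\in\Pi_l(j)}$ with $\|f_p-T_p\|\leq\eps\|T_p\|$.
\end{enumerate}
\end{theoremintro}

In particular, the dimensions of these spaces are determined exactly. In two cases we can remove the restriction on the degree. Let $\cT$ be the $n$-regular tree, viewed as the Cayley graph of $\ZZ_2^{*n}$.

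\begin{theoremintro}[Theorem \ref{ThMain2}, Theorem \ref{ThMain3}]
Let $n\geq6$.
\begin{enumerate}
\item The only quantum groups $S_n\subseteq G\subseteq H_n^+$ for which $(u_{ij}^2)$ generates $S_n^+$ are $S_n^+$, $S_n^+\times\ZZ_2$ and $H_n^+$.
\item The quantum groups $S_n\subseteq G\subseteq H_n^{\{\infty\}}$ are the group-theoretical ones and one quantum group $G_U$ for each closed subgroup $\ZZ_2^{*n}\rtimes S_n\subsetneq U\subseteq\Aut(\cT)$. The space $\Fix_k(G_U)$ consists of the $U$-invariant functions on closed walks of length $k$ in $\cT$.
\end{enumerate}
\end{theoremintro}

For quantum permutation groups, the range in Theorem 1 can be taken to be linear.

\begin{theoremintro}[Theorem \ref{ThMain4}]
If $S_n\subsetneq K\subseteq S_n^+$, then $\Fix_k(K)=\Fix_k(S_n^+)$ for all $k<n/42$.
\end{theoremintro}

The simplest conceivable answer to Banica's problem would be that every $G$ is easy or group-theoretical. We disprove this in two ways. Infinitely many of the $G_U$ are neither, and another example shows that Theorem 1 fails for $\eps=0$ and $k=32$. Our classification in all degrees is not complete. It leaves open the Banica--Bichon conjecture, and the quantum groups with commuting squares outside $H_n^{\{\infty\}}$. We also give no value for $n_0$.

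In Section 1 we introduce gluing classes, which include the skew categories and the categories of partitions containing the four block. Section 2 classifies the ones we need. In Section 3 we show that, as $n\to\infty$, the leading terms of intertwiners are spanned by single partitions, and that these form a gluing class. Section 4 contains the proofs of Theorems 1 and 2, and Section 5 the examples. Theorem 3 is proved in the appendix.

\section{Gluing classes of partitions}

\subsection{Partitions and words}
Let $P(k)$ be the set of partitions of $k$ points on one line, and let $P=\bigcup_{k\geq0}P(k)$. As in \cite{RW16}, we write a partition as a word, up to renaming of letters, with one letter for each block. In explicit words such as $ab$, different symbols stand for different letters.

The \emph{reflection} $\bar w$ is the word $w$ read backwards, and a \emph{rotation} is a cyclic shift. A \emph{subword} of a partition is a string of consecutive letters of one of its rotations. A word is \emph{reduced} if no two consecutive letters agree. It is \emph{trivial} if it becomes empty after repeatedly deleting pairs of equal consecutive letters.

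Categories of partitions \cite{BS09} are closed under rotation, so we regard them as subsets of $P$. We use the following result of Raum and Weber.

\begin{theorem}[\cite{RW16}]\label{thm::RW}
The categories of partitions which contain $aaaa$ but neither $ab$ nor $aabaab$ are exactly $\Pi_1\subsetneq\Pi_2\subsetneq\dots\subsetneq\Pi_\infty$.
\end{theorem}

\subsection{Gluing classes}

\begin{definition}
A \emph{gluing class} is a set $\cL\subseteq P$ which contains $aa$ and the empty word and has the following properties.
\begin{enumerate}
\item[(G1)] $\cL$ is closed under rotation and reflection.
\item[(G2)] For every letter $a$ and word $w$, we have $aw\in\cL$ if and only if $aaaw\in\cL$.
\item[(G3)] Let $x,y,z$ be words any two of which have the same set of common letters. If $x\bar y\in\cL$ and $y\bar z\in\cL$, then $x\bar z\in\cL$.
\end{enumerate}
\end{definition}

The operation in (G3) is a special case of composition. Hence every category of partitions containing $aaaa$ is a gluing class. So is every skew category, by \cite[Thm.~1]{Ma20}. Note that (G3) applies to fewer pairs than the conditioned composition of \cite{Ma20}, because the through-blocks have to match as well.

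\begin{lemma}\label{lem::operations}
Let $\cL$ be a gluing class, $a$ a letter and $x,y,w$ words.
\begin{enumerate}[(i)]
\item If $xy\in\cL$, then $x\bar x'\in\cL$, where $x'$ arises from $x$ by replacing the letters which do not occur in $y$ by new ones.
\item Let $x'$ arise from $x$ by replacing the letters which do not occur in $ay$ by new ones, and put $q=aa\,x\,aa\,\bar x'$. If $axay\in\cL$, then $q\in\cL$.
\item With $q$ as in (ii), we have $aaxay\in\cL$ if and only if $q\in\cL$ and $xay\in\cL$.
\item If $aaw\in\cL$, then $w\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The words $x'y$ and $xy$ define the same partition. Apply (G3) to $x,\bar y,x'$.

(ii) By (G1) and (G2) we have $(axa)(aayaa)\in\cL$. Apply (i) and rotate.

(iii) If $aaxay\in\cL$, then $axa(ya)\in\cL$, so $q\in\cL$ by (ii). Now consider $X=aaxa$, $Y=\bar yaa$ and $Z=x'a$. The letters common to any two of these words are $a$ and the letters common to $x$ and $y$. We have $X\bar Z=q$. Up to (G2) and renaming, $X\bar Y$ is $aaxay$ and $Z\bar Y$ is $xay$. By (G1) and (G3), if two of these three partitions lie in $\cL$, then so does the third.

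(iv) If $a$ occurs in $w$, use (iii). Otherwise apply (G3) to $w$, $aa$ and the empty word.
\end{proof}

\section{The structure of gluing classes}
Put $\rho:=baab\,caac$. We call a gluing class \emph{tame} if it contains neither $ab$ nor $\rho$. The categories $\Pi_l$ are tame. Indeed, the four block allows us to join neighbouring blocks, and joining $c$ to $a$ in $\rho$ gives $aabaab$ up to (G1) and (G2). We show that there are no other tame gluing classes.

\begin{lemma}\label{lem::tame}
Let $\cL$ be tame and $p\in\cL$. Then $p$ has no singleton. If $axa$ is a subword of $p$ and $a$ does not occur in $x$, then $x$ is trivial. In particular, the letters of a reduced subword of $p$ are pairwise different.
\end{lemma}

\begin{proof}
A singleton would give $ab\in\cL$ by Lemma \ref{lem::operations}(i). Suppose that $x$ is not trivial. By Lemma \ref{lem::operations}(iv) we may assume that $x$ is reduced and non-empty. After passing to a shortest subword of $axa$ with a repeated letter, we may also assume that the letters of $ax$ are pairwise different.

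By Lemma \ref{lem::operations}(ii) we have $q=aa\,x\,aa\,\bar x'\in\cL$. As $q$ has no singleton, $x'=x$. Let $b$ be the first letter of $x$. Then $baab$ is a subword of $q$, and the rest of $q$ contains $a$ but not $b$. Lemma \ref{lem::operations}(i) gives $\rho\in\cL$, a contradiction.
\end{proof}

\begin{theorem}\label{thm::tame}
The tame gluing classes are exactly the $\Pi_l$, $1\leq l\leq\infty$.
\end{theorem}

\begin{proof}
Let $\cL$ be tame. It contains $\pi_1$, and $\pi_{j+1}\in\cL$ implies $\pi_j\in\cL$ by Lemma \ref{lem::operations}(iv). By Theorem \ref{thm::RW} there is $l$ such that $\cL$ and $\Pi_l$ contain the same partitions $\pi_j$. Suppose that their symmetric difference $D$ is not empty.

A word in one letter lies in a tame class if and only if its length is even, so $D$ contains no such word. A \emph{run} is a maximal cyclic string of equal letters. Let $r$ be the least number of runs of an element of $D$. Call $p\in D$ \emph{minimal} if it has $r$ runs, all of length one or two. Minimal elements exist by (G2), and each has a run of length two by Lemma \ref{lem::tame}.

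\smallskip
(1) \emph{If $aa$ is a run of a minimal $p$, then $a$ occurs in exactly one other run, and this run is at distance $r/2$.}

If $a$ occurred nowhere else, then $p=aaw$ would lie in a gluing class if and only if $w$ does, by (G3). This contradicts minimality. So consider another run of $a$, at cyclic distance $d\leq r/2$. After rotating and reflecting, $p=aaxay$, where $x$ has $d-1$ runs. The partition $xay$ has fewer than $r$ runs, so it is not in $D$. By Lemma \ref{lem::operations}(iii), $q=aa\,x\,aa\,\bar x'$ lies in $D$. It has $2d$ runs, so $2d=r$.

\smallskip
(2) The partition $q$ just constructed is again minimal, and $a$ does not occur in $x$. By Lemma \ref{lem::tame} the non-empty word $x$ is trivial, so it has a run $cc$, say the $j$-th. The opposite run of $q$ is the $(d-j)$-th run of $x'$. By (1) its letter is $c$. Hence $c$ was not renamed, and it also occurs in the $j$-th run of $x'$. Using (1) again, we get $j=d/2$.

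Thus $cc$ is the only run of length two in $x$. Since $x$ is trivial, $x=w\,cc\,\bar w$ with $w$ reduced, and
\[ q=aa\,w\,cc\,\bar w\,aa\,w'cc\,\bar w' . \]
By Lemma \ref{lem::tame}, the word $\bar w\,aa\,w'$ between the two runs of $c$ is trivial, so $w'=w$. By the same lemma the letters of $awc$ are pairwise different. Therefore $q$ is a rotation of some $\pi_j$. This contradicts $q\in D$.
\end{proof}

\section{Leading terms of tensor categories}

\subsection{Linear maps and fixed vectors}
Let $\un=\{1,\dots,n\}$ and $V=\CC^n$. We view elements of $V^{\ot k}$ as functions on $\un^k$. For $p\in P(k)$, let $T_p$ be the indicator function of the multi-indices which are constant on the blocks of $p$. As in \cite{Ma20}, let $\widehat T_p$ be the indicator function of those which in addition take different values on different blocks.

All quantum groups are taken in their maximal versions. For $S_n\subseteq G\subseteq O_n^+$ with fundamental corepresentation $u$, put $u_{\bi\bj}=u_{i_1j_1}\cdots u_{i_kj_k}$. Then
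\[ \Fix_k(G)=\Big\{f\ \Big|\ \sum_{\bj}u_{\bi\bj}f(\bj)=f(\bi)1\text{ for all }\bi\in\un^k\Big\}. \]
These spaces are closed under tensor products, rotation, conjugate-linear reflection and contraction of neighbouring indices. Conversely, every family of spaces of $S_n$-invariant functions with these properties which contains $T_{aa}$ comes from a unique $G$ \cite{Wo88}. If we cut the $k$ points into two intervals, then $f$ is fixed if and only if the matrix $M(f)=(f(\bi\bar\bj))_{\bi,\bj}$ is an intertwiner. For matrices, $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\cdot\|_\infty$ is the operator norm.

Put $\tau_p=T_p/\|T_p\|$. We need the through-block decomposition of \cite{FW16}. Let $p=x\bar y$, and suppose that $x$ and $y$ have $t$ common letters. Let $\alpha_x$ be the isometry on $V^{\ot t}$ which sends a labelling of these letters to the normalised sum of all labellings of $x$ extending it. Then
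\begin{equation}\label{eq::through}
M(\tau_p)=n^{-t/2}v_p,\qquad v_p:=\alpha_x\alpha_y^*,
\end{equation}
and $v_p$ is a partial isometry of rank $n^t$.

For an interval $I\subseteq\{1,\dots,k\}$, let $t_I(p)$ be the number of blocks of $p$ which meet both $I$ and its complement.

\begin{lemma}\label{lem::cuts}
A partition $p\in P(k)$ is determined by the numbers $t_I(p)$.
\end{lemma}

\begin{proof}
We have $t_I(p)=\sum_B(1-1_{B\subseteq I}-1_{B\cap I=\emptyset})$, where $B$ runs through the blocks. For points $i<j$, inclusion--exclusion gives
\[ t_{[i,j)}+t_{(i,j]}-t_{[i,j]}-t_{(i,j)}=\sum_{B\ni i,j}\big(1_{B\subseteq[i,j]}+1_{B\cap(i,j)=\emptyset}\big). \]
This is zero if $i$ and $j$ lie in different blocks, and positive if they are successive points of one block.
\end{proof}

\subsection{The limit of large $n$}
For $n\geq k$, the vectors $\xi_p=\widehat T_p/\|\widehat T_p\|$ form an orthonormal basis of $\Fix_k(S_n)$. We use it to identify all these spaces with $\ell^2(P(k))$. Then $\tau_p\to\xi_p$ as $n\to\infty$.

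Consider quantum groups $S_n\subseteq G_n\subseteq O_n^+$, where $n$ runs through an infinite set. We call the sequence \emph{convergent} if for each $k$ the orthogonal projections onto $\Fix_k(G_n)$ converge. Let $L_k$ be the range of the limit. Then $\dim\Fix_k(G_n)=\dim L_k$ for large $n$. By compactness and a diagonal argument, every sequence has a convergent subsequence.

\begin{theorem}\label{thm::limit}
For every convergent sequence there is a set $\cL\subseteq P$ such that $L_k=\lspan\{\xi_p\mid p\in\cL(k)\}$ for all $k$. It satisfies (G1) and (G3). If $G_n\subseteq H_n^+$ for all $n$, then $\cL$ is a gluing class.
\end{theorem}

\begin{proof}
(1) Let $f_n\in\Fix_k(G_n)$ converge to $f=\sum c_p\xi_p$. Fix an interval $I$ and $t\geq 0$. We claim that $\sum_{t_I(p)\leq t}c_p\xi_p\in L_k$. After a rotation, $I$ is an initial interval, and we cut after it.

Write $f_n=\sum c_p^{(n)}\tau_p$, so that $c_p^{(n)}\to c_p$. Decompose $M=M(f_n)$ as $A+B$, where $A$ collects the terms with $t_I(p)\leq t$. By \eqref{eq::through},
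\[ \|M\|_2,\|A\|_2=O(1),\qquad \rk A=O(n^t),\qquad \|B\|_\infty=O(n^{-(t+1)/2}). \]
Put $\theta=n^{-t/2-1/4}$, and let $E$ be the spectral projection of $(MM^*)^{1/2}$ for $(\theta,\infty)$. Then $M_1=EM$ is an intertwiner of $G_n$ of rank at most $\|M\|_2^2/\theta^2=O(n^{t+1/2})$. The matrix $M_2=M-M_1$ is orthogonal to $M_1$, and $\|M_2\|_\infty\leq\theta$. Since $M_1-A=B-M_2$, we have
\[ \|M_1-A\|_2^2=\langle M_1,B\rangle-\langle A,B\rangle+\langle A,M_2\rangle . \]
Each term is $O(n^{-1/4})$, because $|\langle X,Y\rangle|\leq(\rk X)^{1/2}\|X\|_2\|Y\|_\infty$. This proves the claim.

Thus $L_k$ is invariant under the coordinate projections onto the sets $\{p\mid t_I(p)\leq t\}$. By Lemma \ref{lem::cuts} these generate the algebra of all diagonal matrices. Hence $L_k$ is spanned by vectors $\xi_p$, which defines $\cL$. Property (G1) is clear, and $p\in\cL$ whenever $T_p$ is fixed for all large $n$.

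\smallskip
(2) Let $x,y,z$ be as in (G3), with $t$ common letters, and let $p=x\bar y$ and $q=y\bar z$ lie in $\cL$. By \eqref{eq::through} there are intertwiners $X,Y$ of $G_n$ such that $\|X-v_p\|_2$ and $\|Y-v_q\|_2$ are $o(n^{t/2})$.

Replace each singular value $s$ of $X$ by $\min(s,1)$. By functional calculus the result is an intertwiner. This operation is the nearest point projection, for $\|\cdot\|_2$, onto the convex set of contractions. So it does not increase the distance to $v_p$, and we may assume $\|X\|_\infty\leq1$. Then
\[ \|XY-v_pv_q\|_2\leq\|X(Y-v_q)\|_2+\|(X-v_p)v_q\|_2=o(n^{t/2}). \]
As $v_pv_q=\alpha_x\alpha_z^*=v_{x\bar z}$, it follows that $x\bar z\in\cL$.

\smallskip
(3) If $G_n\subseteq H_n^+$, the isometry $e_i\mapsto e_i^{\ot3}$ is an intertwiner. Applied to the first factor, it maps $\xi_{aw}$ to $\xi_{aaaw}$, and its adjoint maps $\xi_{aaaw}$ back. This gives (G2).
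\end{proof}

\section{The intertwiner spaces of quantum groups between $S_n$ and $H_n^+$}
We recall some facts from \cite{BS09,We13,RW15}. The category of $H_n^+$ consists of the noncrossing partitions with blocks of even size. For $G\subseteq H_n^+$, the elements $q_{ij}:=u_{ij}^2$ form a magic unitary, and $u_{ij}q_{ij}=u_{ij}$. The vector $T_a$ is fixed if and only if $G\subseteq S_n^+$, whose category consists of all noncrossing partitions. The vector $T_{ab}$ is fixed if and only if $G\subseteq S_n^+\times\ZZ_2$, whose category consists of the noncrossing partitions of an even number of points.

Finally, $T_{aabaab}$ is fixed if and only if $G$ is group-theoretical. In this case $G\subseteq H_n^{\{\infty\}}$, and $\Fix_k(G)$ is spanned by the $\widehat T_p$ whose words lie in a certain normal subgroup of $\ZZ_2^{*n}$ \cite{Ma20,Gr20}.

\subsection{The general case for large $n$}

\begin{lemma}\label{lem::exact}
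Let $S_n\subseteq G_n\subseteq H_n^+$ be a convergent sequence with gluing class $\cL$. The following hold for all large $n$.
\begin{enumerate}[(i)]
\item If $p\in\{a,ab,\pi_2\}$ lies in $\cL$, then $T_p$ is fixed by $G_n$.
\item If $\rho\in\cL$, then $G_n$ is group-theoretical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a$ and $ab$, count dimensions. Let $d(p)$ arise from $p$ by doubling each point, so that $\pi_2$ is a rotation of $d(abab)$. The projection $R$ onto $\lspan\{e_i\ot e_i\}^{\ot4}$ is an intertwiner. It maps $\Fix_8(S_n)$ onto the span of the fifteen vectors $\xi_{d(p)}$, $p\in P(4)$. Fourteen of the $d(p)$ lie in $\Pi_1$. So if $\pi_2\in\cL$, then all fifteen lie in $\cL$. For large $n$, the space $R\Fix_8(G_n)$ is then the whole span, which contains $T_{d(abab)}$.

(ii) Lemma \ref{lem::operations}(ii), applied to the subword $baab$ of $\rho$, gives $\pi_2\in\cL$. By (i), the span of the vectors $e_b\ot e_a\ot e_a\ot e_b$ with $a,b\in\un$ is a subrepresentation. We identify it with $\bigoplus_{b\in\un}\CC^n$. Let $R_b$ be the projection of $\CC^n$ onto $\{\phi\mid\phi(b)=0,\ \sum_a\phi(a)=0\}$. Then $Z=\bigoplus_bR_b\CC^n$ is a subrepresentation as well, since it is cut out by intertwiners of $H_n^+$.

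By the branching rule, the restriction of $Z$ to $S_n$ is the sum of three inequivalent irreducible representations, of dimensions $n-1$, $n(n-3)/2$ and $(n-1)(n-2)/2$. Let $z,z',z''$ be the corresponding projections, and put $\kappa=\frac{n-1}{n(n-2)}$. Since $\kappa\sum_bR_b$ is the projection onto the vectors with sum zero, $z$ is the block matrix $(\kappa R_bR_c)_{b,c}$. Cutting $\rho$ in the middle gives the projection $v_\rho=(\frac1n\mathrm{id})_{b,c}$. Therefore
\[ \Tr(zv_\rho)=n-2,\qquad \|z-v_\rho\|_2^2=3 . \]
As $\rho\in\cL$, there are intertwiners $X$ with $\|X-z\|_2=o(\sqrt n)$. The compression of $X$ to $Z$ has the form $\lambda z+\lambda'z'+\lambda''z''$, where $\lambda\to1$ and $\lambda',\lambda''\to0$. For large $n$, the projection $z$ is thus a spectral projection of an intertwiner, and hence an intertwiner.

Rotating $z$, we obtain a fixed vector with value $(R_bR_c)_{ad}$ at $(c,b,a,a,b,c,d,d)$ and zero elsewhere. Cut it in the middle to get a matrix $M$. View $MM^*$ as a fixed vector and contract its two middle indices. The result has value $(R_bR_cR_b)_{aa}$ at $(c,b,a,a,b,c)$ and is zero elsewhere. For $a\neq b\neq c$, this value is
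\[ \frac{n-2}{n-1}-\frac{n}{n-1}\Big(\delta_{ac}-\frac1{n-1}\Big)^2, \]
because $R_bR_cR_b=R_b-\frac n{n-1}R_be_ce_c^*R_b$.

The projection imposing $c\neq b$ and $b\neq a$ on the first three indices is an intertwiner of $H_n^+$. Applied to our vector, it gives $\alpha\widehat T_{cbaabc}+\beta\widehat T_{abaaba}$ with $\alpha\neq\beta$. Applied to $T_{cbaabc}$, it gives $\widehat T_{cbaabc}+\widehat T_{abaaba}$. So $\widehat T_{abaaba}$ is fixed, and so is $T_{abaaba}=\widehat T_{abaaba}+T_{aaaaaa}$. This is a rotation of $T_{aabaab}$.
\end{proof}

\begin{theorem}\label{ThMain1}
For all $k\in\NN$ and $\eps>0$ there is $n_0$ such that every $S_n\subseteq G\subseteq H_n^+$ with $n\geq n_0$ satisfies one of the alternatives (1)--(3) of Theorem 1.
\end{theorem}

\begin{proof}
Otherwise there is a convergent sequence of counterexamples $G_n$. Let $\cL$ be its gluing class, and let $n$ be large. By Lemma \ref{lem::exact}(ii) we have $\rho\notin\cL$. Observe that if $G_n$ is contained in an easy quantum group $E$ with category $\cL$, then $\Fix_j(G_n)=\Fix_j(E)$ for $j\leq k$, by counting dimensions.

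Suppose that $ab\notin\cL$. Then $\cL=\Pi_l$ by Theorem \ref{thm::tame}. If $l\geq2$, then $G_n\subseteq H_n^{\{2\}}$ by Lemma \ref{lem::exact}(i), which means that the squares commute. For $l\leq2$, the observation gives alternative (2). For $l\geq3$, the orthogonal projections $f_p$ of the $T_p$ onto $\Fix_j(G_n)$ give alternative (3).

Now suppose that $ab\in\cL$, so that $G_n\subseteq S_n^+\times\ZZ_2$. Applying $e_i\mapsto e_i\ot e_i$ to an even number of factors is then an isometric intertwiner. Hence $\cL$ is closed under doubling an even number of points. If $\cL$ contains a word of odd length, we double all points but one and delete the resulting pairs by Lemma \ref{lem::operations}(iv). This gives $a\in\cL$, so $G_n\subseteq S_n^+$, and any number of points may be doubled.

In either case $d(p)\in\cL$ for all $p\in\cL$. If some $p\in\cL$ has a crossing, deleting pairs gives $d(abab)\in\cL$. Then $T_{d(abab)}$ is fixed by Lemma \ref{lem::exact}(i), and hence so is $T_{abab}$. Thus $C(G_n)$ is commutative, and alternative (1) holds. If no $p\in\cL$ has a crossing, the observation applies with $E=S_n^+$ or $E=S_n^+\times\ZZ_2$. In all cases we have a contradiction.
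\end{proof}

\subsection{Quantum groups whose squares generate $S_n^+$}\label{sec::bimodules}
The magic unitary $(q_{ij})$ makes $A=\CC^n$ an algebra in the representation category of $G$. The $A$-bimodules in this category form a rigid C*-tensor category. We denote its unit $A$ by $1$ and its product $\ot_A$ by juxtaposition. A bimodule $X$ is graded by $\un\times\un$, with components $X(i,j)$, and $\dim X:=\frac1n\dim_\CC X$ is multiplicative.

Let $X_d\subseteq A^{\ot(d+1)}$ consist of the functions of $(i_0,\dots,i_d)$ which vanish whenever two neighbouring indices agree and have sum zero over each of $i_1,\dots,i_{d-1}$. It is graded by $(i_0,i_d)$, and $A\ot A=1\oplus X_1$. For $S_n^+$ with $n\geq4$, the intertwiners are Temperley--Lieb diagrams \cite{Ba99}, and $X_d$ is the range of the Jones--Wenzl projection on $2d$ strands. Hence the $X_d$ are simple and self-dual, their dimensions increase strictly, and
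\begin{equation}\label{eq::fusion}
X_cX_d\cong X_{|c-d|}\oplus X_{|c-d|+1}\oplus\dots\oplus X_{c+d}.
\end{equation}

The next proof studies a shortest relation between two tensor categories. Izumi, Morrison and Penneys \cite{IMP13} and Liu \cite{Li15} studied such relations for the Fibonacci category.

\begin{theorem}\label{ThMain2}
Let $n\geq6$ and $S_n\subseteq G\subseteq H_n^+$. If the quantum permutation group generated by $(u_{ij}^2)$ is $S_n^+$, then $G$ is $S_n^+$, $S_n^+\times\ZZ_2$ or $H_n^+$.
\end{theorem}

\begin{proof}
Let $g$ be the representation $u$, with $A$ acting diagonally on both sides. Then $gg\cong1$ and
\[ \Fix_k(G)\cong\Hom\big(1,((1\oplus X_1)g)^k\big). \]
The summand $(X_1g)^k$ corresponds to the fixed vectors which vanish whenever two cyclically neighbouring indices agree.

Put $Y_d=gX_dg$. An \emph{alternating word} is a product of factors $X_d$ and $Y_d$, with indices $d\geq1$, in which the two types alternate. A \emph{relation} is a non-empty alternating word which contains $1$.

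\smallskip
(1) Suppose that there is a relation. A shortest one has even length $2m$, since otherwise Frobenius reciprocity and \eqref{eq::fusion} would let us merge its first and last factors. Its rotations are again relations. Every alternating word $Z$ of length at most $m$ is simple, because $\bar ZZ$ is the sum of $1$ and non-empty alternating words of length less than $2m$.

Let $Z_1\cdots Z_{2m}$ be any shortest relation. Put $W=Z_2\cdots Z_m$ and $W'=Z_{2m}\cdots Z_{m+2}$. By simplicity,
\[ Z_1W\cong W'Z_{m+1}\quad\text{and}\quad Z_1W'\cong WZ_{m+1}, \]
so $Z_1Z_1W\cong WZ_{m+1}Z_{m+1}$. Comparing dimensions, we see that opposite factors of a shortest relation have the same index.

Let $Z^{(d)}$ be the factor of the same type as $Z$ with index $d$. Comparing the simple summands of second smallest dimension gives $Z_1^{(1)}W\cong WZ_{m+1}^{(1)}$. By \eqref{eq::fusion} and induction, $Z_1^{(d)}W\cong WZ_{m+1}^{(d)}$ for all $d$. Thus
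\begin{equation}\label{eq::relation}
Z_1^{(d)}Z_2\cdots Z_m\,Z_{m+1}^{(d)}Z_m\cdots Z_2
\end{equation}
is a shortest relation for every $d\geq1$.

Assume $m\geq3$. Looking at opposite factors in \eqref{eq::relation}, we find that $Z_2$ and $Z_m$ have the same index. So in every shortest relation, factors at distance $m-2$ have the same index. This fails in \eqref{eq::relation} for large $d$. Hence $m\leq2$. Using \eqref{eq::relation} and rotation, we see that $(X_1Y_1)^m$ is a relation.

\smallskip
(2) Assume $m=2$. We obtain $0\neq f\in\Fix_4(G)$ which vanishes whenever cyclically neighbouring indices agree. It defines a morphism between the simple bimodules $gX_1gX_1g$ and $X_1gX_1$, and so does its rotation. After scaling, all the matrices
\[ \big(f(a,b,c,d)\big)_{b,d\notin\{a,c\}}\qquad\text{and}\qquad\big(f(a,b,c,d)\big)_{a,c\notin\{b,d\}} \]
are therefore unitary. Each commutes with all permutation matrices of its size $s$. So its diagonal entries have modulus at least $1-2/s$, and its other entries have modulus at most $2/s$. It follows that
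\[ 1-\frac2{n-2}\leq|f(1,3,2,3)|\leq\frac2{n-1}, \]
which is false for $n\geq6$.

\smallskip
(3) If $m=1$, then $T_{ab}$ is fixed, so $G\subseteq S_n^+\times\ZZ_2$. Thus $u_{ij}=zq_{ij}$ for a central group-like element $z$ with $z^2=1$. If $z=1$, then $G=S_n^+$. Otherwise $z$ occurs in no tensor power of $(q_{ij})$, since $S_n^+$ has no non-trivial one-dimensional representation. Then $G$ has the same fixed vectors as $S_n^+\times\ZZ_2$.

\smallskip
(4) Finally, suppose that there is no relation. Then all alternating words are simple. For even $k$, the multiplicity of $1$ in $((1\oplus X_1)(1\oplus Y_1))^{k/2}$ is determined by \eqref{eq::fusion}. For odd $k$, a non-zero fixed vector would make $g$ isomorphic to an alternating word. This word would be empty, as $\dim g=1$, and then $X_1Y_1$ would be a relation.

So in this case $\dim\Fix_k(G)$ does not depend on $G$. By (1)--(3), the quantum group $H_n^+$ itself has no relation. Hence $G=H_n^+$.
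\end{proof}

\subsection{Quantum subgroups of $H_n^{\{\infty\}}$}
Let $F=\ZZ_2^{*n}=\langle a_1,\dots,a_n\rangle$. The tree $\cT$ has vertex set $F$, root $o=1$ and edges $\{\gamma,\gamma a_i\}$ labelled by $i$. We identify $\bi\in\un^k$ with the walk from $o$ with these labels. It ends at $a_{\bi}=a_{i_1}\cdots a_{i_k}$.

An automorphism $h$ induces at each vertex $v$ a permutation $\sigma(h,v)\in S_n$ of the labels. The group $\Lambda=F\rtimes S_n$ consists of those $h$ for which $\sigma(h,v)$ does not depend on $v$. We attach to $h$ the proper edge colouring in which an edge $e$ receives the label of $h^{-1}e$. This identifies the proper edge colourings with $\Aut(\cT)/F$, and also with the stabiliser $\Aut(\cT)_o$.

\begin{definition}
For a closed subgroup $\Lambda\subseteq U\subseteq\Aut(\cT)$, let $\cF_k(U)$ be the space of $U_o$-invariant functions on $\un^k$ which are supported on closed walks.
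\end{definition}

Since $F$ acts simply transitively on the vertices, $\cF_k(U)$ is also the space of $U$-invariant functions on all closed walks of length $k$. These spaces are therefore closed under tensor products, rotation, reflection and contraction, and they contain all $T_{\pi_j}$. They define a quantum group $S_n\subseteq G_U\subseteq H_n^{\{\infty\}}$. Tensor categories of this kind were introduced by Arano and Vaes \cite{AV16}, and the link between $H_n^+$ and $\cT$ is due to Rollier and Vaes \cite{RV22}.

Let $B(v,r)$ and $S(v,r)$ denote the balls and spheres of $\cT$, and let $U_v^r$ be the pointwise stabiliser of $B(v,r)$ in $U$. For $r\geq1$, it permutes the $n-1$ outward edges at each vertex of $S(v,r)$. The following lemma and its method come from Burger and Mozes \cite[\S3]{BM00}; see also \cite{Ra17}. We prove the version we need.

\begin{lemma}\label{lem::BM}
Let $n\geq6$ and $U\neq\Lambda$. For all $r\geq1$, the image of $U_o^r$ in $(S_{n-1})^{S(o,r)}$ contains $\Alt_{n-1}^{S(o,r)}$.
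\end{lemma}

\begin{proof}
Let $M\subseteq(S_{n-1})^I$ be a subgroup all of whose coordinate projections contain the simple group $\Alt_{n-1}$. By Goursat's lemma, $[M,M]$ is a direct product of diagonally embedded copies of $\Alt_{n-1}$ (see \cite[\S2.1]{Ra17}). Their supports partition $I$, and we call them the \emph{classes} of $M$. For the image of $U_o^r$ we have to show that the classes are defined and are singletons.

\smallskip
(1) Some $h\in U$ has different local permutations at two adjacent vertices. Multiplying by elements of $\Lambda$, we find an element of $U_o^1$ which acts non-trivially at a neighbour of $o$. So every coordinate projection of $U_o^1$ is a non-trivial normal subgroup of $S_{n-1}$.

The classes are permuted by $S_n$, so either they are singletons or there is only one. In the second case $S_n$ acts by conjugation on a copy of $\Alt_{n-1}$. This action is faithful on $S_{n-1}$, and hence on $S_n$. That contradicts $|\Aut(\Alt_{n-1})|\leq2(n-1)!$.

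\smallskip
(2) Assume the claim for $r$. By vertex transitivity it holds around every vertex. Let $w$ be a neighbour of $o$, and put
\[ I=S(w,r)\cap S(o,r+1),\qquad I'=S(o,r)\cap S(w,r+1). \]
Let $M$ be the image in $(S_{n-1})^{I\cup I'}$ of $U_o^r\cap U_w^r$. By assumption, its projections to $I$ and to $I'$ contain the full alternating products. So each class meets each of $I$ and $I'$ at most once.

Suppose that $\{v,v'\}$ is a class with $v\in I$ and $v'\in I'$. By assumption, some element of $U_w^r$ moves $v'$. It fixes $o$, $w$ and $v$, so it preserves the class of $v$, a contradiction. Thus $M\supseteq\Alt_{n-1}^{I\cup I'}$, and $U_o^{r+1}$ induces at least $\Alt_{n-1}^I$ on $I$.

This holds for every $w$. So each class of the image of $U_o^{r+1}$ meets each branch at $o$ at most once. If a class contained two vertices, then some element of $U_o^r$ would fix one of them and move the other within its branch. This is again a contradiction.
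\end{proof}

\begin{theorem}\label{ThMain3}
Let $n\geq6$. Then $U\mapsto G_U$ is a bijection from the closed subgroups $\Lambda\subsetneq U\subseteq\Aut(\cT)$ onto the quantum groups $S_n\subseteq G\subseteq H_n^{\{\infty\}}$ which are not group-theoretical. Such a $G_U$ is easy if and only if $U=\Aut(\cT)$.
\end{theorem}

\begin{proof}
(1) Let $S_n\subseteq G\subseteq H_n^{\{\infty\}}$. Cut in the middle, $T_{\pi_k}$ is the projection onto $\Sigma_k=\lspan\{e_{\bi\bar\bi}\mid\bi\in\un^k\}$. So $\Sigma_k$ is a subrepresentation, with coefficients $Q_{\bi\bj}=u_{\bi\bj}u_{\bi\bj}^*$. The flip $\Sigma_k\ot\Sigma_l\to\Sigma_l\ot\Sigma_k$ is given by the partition $x\bar xy\bar yx\bar xy\bar y$, where $xy$ has $k+l$ different letters. This is a rotation of $\pi_{k+l}$. Hence the $Q_{\bi\bj}$ generate a commutative C*-algebra $D$, which contains the $q_{ij}$.

The elements $s_i=\sum_ju_{ij}$ are self-adjoint unitaries with $u_{ij}=s_iq_{ij}=q_{ij}s_i$. Let $\lambda$ be the representation of $F$ with $\lambda(a_i)=s_i$. Since $D$ is commutative,
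\[ s_iQ_{\bi\bj}s_i=\sum_ju_{ij}Q_{\bi\bj}u_{ij}=\sum_jQ_{i\bi,j\bj}\in D, \]
so $\lambda(F)$ normalises $D$. For an edge $e=\{\gamma,\gamma a_i\}$, put $c_{e,j}=\lambda(\gamma)q_{ij}\lambda(\gamma)^*\in D$. If $e_1,\dots,e_k$ are the edges of the walk $\bi$, then
\begin{equation}\label{eq::normalform}
Q_{\bi\bj}=c_{e_1,j_1}\cdots c_{e_k,j_k},\qquad u_{\bi\bj}=Q_{\bi\bj}\,\lambda(a_{\bi}).
\end{equation}

\smallskip
(2) At each vertex, the $c_{e,j}$ form a magic unitary. So the spectrum of $D$ is a closed set of proper edge colourings, that is, a closed set $U_o\subseteq\Aut(\cT)_o$. Here $Q_{\bi\bj}$ is the indicator function of $\{h\mid h\bj=\bi\}$.

As $\Delta(Q_{\bi\bj})=\sum_{\mathbf k}Q_{\bi\mathbf k}\ot Q_{\mathbf k\bj}$, the set $U_o$ is a closed subsemigroup of a compact group, and hence a subgroup. It contains $S_n$. Conjugation by $\lambda(\gamma)$ maps $c_{e,j}$ to $c_{\gamma e,j}$, so our set of colourings is $F$-invariant. This means $FU_o\subseteq U_oF$. Thus $U=U_oF$ is a closed subgroup which contains $\Lambda$ and has stabiliser $U_o$.

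\smallskip
(3) If $U=\Lambda$, then each colouring in $U_o$ is $F$-invariant. So the $s_i$ commute with $D$, and $G$ is group-theoretical. Let $U\neq\Lambda$. By \eqref{eq::normalform}, a function $f$ is fixed if and only if
\begin{equation}\label{eq::fixed}
\phi_{\bi}\,\lambda(a_{\bi})=f(\bi)1\quad\text{for all }\bi,
\end{equation}
where $\phi_{\bi}\in D$ is the function $h\mapsto f(h^{-1}\bi)$.

If $f$ is fixed and $f(\bi)\neq0$, then $\lambda(a_{\bi})\in D$. Hence every colouring in $U_o$ is invariant under $a_{\bi}$. If $a_{\bi}\neq o$, then Lemma \ref{lem::BM} provides a colouring which agrees with the labelling at $o$ but not at $a_{\bi}$, a contradiction. So fixed vectors are supported on closed walks. For functions with such support, \eqref{eq::fixed} says exactly that $f$ is $U_o$-invariant. Therefore $G=G_U$.

\smallskip
(4) If $U\neq\Lambda$, then $T_{aabaab}$ is not $U_o$-invariant, by Lemma \ref{lem::BM} with $r=1$. So $G_U$ is not group-theoretical. Every ball is covered by a closed walk, so the spaces $\cF_k(U)$ determine the closed group $U_o$, and hence $U$.

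The bijection preserves inclusions, so $H_n^{\{\infty\}}=G_{\Aut(\cT)}$. If $G_U$ is easy, then its category contains $\Pi_\infty$ but neither $ab$ nor $aabaab$. By Theorem \ref{thm::RW} it equals $\Pi_\infty$.
\end{proof}

\begin{remark}
The groups $U$ in Theorem \ref{ThMain3} are vertex-transitive with local action $S_n$, and they are non-discrete by Lemma \ref{lem::BM}. Radu \cite{Ra17} classified such groups for $n\geq6$. Up to conjugacy they form an explicit countable family.
\end{remark}

\section{Examples which are neither easy nor group-theoretical}
Let $n\geq6$ throughout this section.

\subsection{Signs}
We use some groups from Radu's family. For $r\geq0$, let $U(r)$ consist of the $h\in\Aut(\cT)$ for which
\[ \prod_{w\in S(v,r)}\operatorname{sgn}\sigma(h,w) \]
does not depend on $v$. It is a closed subgroup, since $\sigma(hh',w)=\sigma(h,h'w)\sigma(h',w)$. It contains $\Lambda$ and all automorphisms whose local permutations are even.

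Every automorphism of $B(o,r+1)$ extends to an element of $U(r)$. Indeed, working outwards, we can satisfy the condition at each $v\neq o$ by choosing the sign at one descendant at distance $r$ from $v$. Not every automorphism of $B(o,r+2)$ extends. Hence the $U(r)$ are pairwise different proper subgroups. By Theorem \ref{ThMain3}, the $G_{U(r)}$ are pairwise different, and none of them is easy or group-theoretical.

\subsection{A twisted commutation relation}
The next example is defined in a degree which does not depend on $n$. It is modelled on the cocycle twist of a finite group.

Let $B=B(o,4)$ and $W=\Aut(B)$. We identify $R=S(o,4)$ with the reduced words of length four, and we embed $\ell^2(R)$ in $V^{\ot8}$ by $e_x\mapsto e_{x\bar x}$. Let $t\in W$ exchange $ijki$ and $ijkj$ for all pairwise different $i,j,k$, and fix all other vertices. It commutes with $S_n$.

Choose a real orthonormal basis of $\ell^2(R)$ in which each vector $\xi$ is supported on words with a fixed first letter $i(\xi)$ and satisfies $t\xi=(-1)^{|\xi|}\xi$, with $|\xi|\in\{0,1\}$. Put $\omega(\xi,\eta)=-1$ if $|\xi|=|\eta|=1$ and $i(\xi)\neq i(\eta)$, and $\omega(\xi,\eta)=1$ otherwise. Define
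\[ \Phi(\xi\ot\eta)=\omega(\xi,\eta)\,\eta\ot\xi, \]
and extend $\Phi$ by zero to $V^{\ot16}$. Let $G$ be the largest quantum subgroup of $H_n^+$ for which $\Phi$ is an intertwiner. It contains all signed permutation matrices. For a representation on $\ell^2(R)$ with coefficients $Q_{\xi\xi'}$, the map $\Phi$ is an intertwiner if and only if
\begin{equation}\label{eq::twist}
Q_{\xi\xi'}Q_{\eta\eta'}=\omega(\xi,\eta)\,\omega(\xi',\eta')\,Q_{\eta\eta'}Q_{\xi\xi'} .
\end{equation}

\begin{theorem}
The quantum group $G$ is not contained in $H_n^{\{\infty\}}$, and $\Fix_{32}(G)$ is not spanned by vectors $T_p$. In particular, Theorem 1 is false for $\eps=0$ and $k=32$.
\end{theorem}

\begin{proof}
(1) We construct a representation of $C(G)$. Identify $W$ with the proper edge colourings of $B$. Let $Q^0_{xy}\in C(W)$ indicate that the path $x$ has the colours $y$. Let $\cE_i\subseteq C(W)$ be the algebra of functions which depend only on the colouring of $B\cap a_iB$. The reflection $a_i$ induces an involutive automorphism $\theta_i$ of $\cE_i$.

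Left and right translation by $t$ give a $\ZZ_2^2$-grading of $\cE_i$, in which $Q^0_{xy}$ has degree zero for $|x|\leq3$. Let $\gamma_1,\dots,\gamma_n$ be anticommuting self-adjoint unitary matrices, and represent $C(W)$ on $\ell^2(W)$. For $\phi\in\cE_i$ of degree $(\alpha,\beta)$, put
\[ \iota_i(\phi)=\sum_j\phi\,Q^0_{ij}\ot\gamma_i^\alpha\ot\gamma_j^\beta . \]
This defines a unital $*$-homomorphism which preserves the normalised trace. So all minimal projections of $\iota_i(\cE_i)$ have the same rank. Hence there is a self-adjoint unitary $s_i$ with $s_i\iota_i(\phi)s_i=\iota_i(\theta_i\phi)$ for all $\phi\in\cE_i$.

Since $\theta_iQ^0_{ij}=Q^0_{ij}$, the matrices $u_{ij}=s_i(Q^0_{ij}\ot1\ot1)$ satisfy the relations of $H_n^+$. We have $\theta_i(Q^0_{ij}Q^0_{xy})=Q^0_{ix,jy}$ whenever $ix$ is reduced and $|x|\leq3$. By induction on the length,
\[ u_{xy}u_{xy'}^*=\delta_{yy'}\,\iota_{x_1}(Q^0_{xy}) \]
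for reduced $x$ with $|x|\leq4$ and arbitrary $y,y'$. As we are in finite dimensions, $\ell^2(R)$ reduces the unitary $u^{\ot8}$. The coefficients on it are
\[ Q_{\xi\xi'}=Q^0_{\xi\xi'}\ot\gamma_{i(\xi)}^{|\xi|}\ot\gamma_{i(\xi')}^{|\xi'|},\qquad\text{where } Q^0_{\xi\xi'}(h)=\langle h\xi',\xi\rangle . \]
They satisfy \eqref{eq::twist}, so we have a representation of $C(G)$.

\smallskip
(2) Choose $\xi,\eta$ with $\omega(\xi,\eta)=-1$. The group $W$ is transitive on $R$, and $t$ has a fixed point in $R$. So $Q^0_{\xi\xi'}\neq0$ for some $\xi'$ with $|\xi'|=0$. Choose $\eta'$ with $Q^0_{\xi\xi'}Q^0_{\eta\eta'}\neq0$. Then $Q_{\xi\xi'}$ and $Q_{\eta\eta'}$ anticommute and have non-zero product. In $C(H_n^{\{\infty\}})$ they commute, so $G\not\subseteq H_n^{\{\infty\}}$. The same choice shows that the $Q^0$ violate \eqref{eq::twist}. Thus $\Phi$ does not commute with $W$.

The partitions $p$ for which $T_p$ is fixed by $G$ form a category. It contains $aaaa$. It does not contain $ab$, because $G$ contains the signed permutation matrices, nor $aabaab$, because $G\not\subseteq H_n^{\{\infty\}}$. By Theorem \ref{thm::RW} it lies in $\Pi_\infty$. The corresponding intertwiners therefore commute with the action of $\Aut(\cT)_o$ on walks, by Theorem \ref{ThMain3}. Hence $\Phi$ is not in their span.
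\end{proof}

\section{Appendix: a linear range for quantum permutation groups}
We use the bimodules $X_d$ of Section \ref{sec::bimodules}. The number $\dim_\CC X(1,1)-\dim_\CC X(1,2)$ is additive and multiplicative in $X$, and it equals $-1$ for $X_1$. By \eqref{eq::fusion} it equals $(-1)^d$ for $X_d$. For $d\geq1$ we have $\dim X_d\geq n-1$, and therefore
\begin{equation}\label{eq::diagonal}
\frac{\sum_i\dim_\CC X_d(i,i)}{\dim_\CC X_d}=\frac{\dim X_d+(-1)^d(n-1)}{n\dim X_d}\leq\frac2n .
\end{equation}

\begin{theorem}\label{ThMain4}
If $S_n\subsetneq K\subseteq S_n^+$, then $\Fix_k(K)=\Fix_k(S_n^+)$ for all $k<n/42$.
\end{theorem}

\begin{proof}
Let $k$ be minimal with $N:=\Fix_k(K)\ominus\Fix_k(S_n^+)\neq0$, and suppose that $\eps:=3k/n<1/14$. The only crossing partition of at most four points is $abab$, and $K\neq S_n$, so $k\geq5$.

By minimality, $N$ is annihilated by every intertwiner of $S_n^+$ which lowers the degree. So each $f\in N$ vanishes whenever two cyclically neighbouring indices agree, and has sum zero over each index. For $0\neq f\in N$, consider the probability measure $\mu=|f|^2/\|f\|^2$ on the multi-indices $(i_a)_{a\in\ZZ/k\ZZ}$.

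\smallskip
(1) Let $1\leq d<k/2$. View $f$ as a block diagonal matrix $M$, with blocks indexed by $(i_0,i_d)$ and rows by $(i_1,\dots,i_{d-1})$. Then $MM^*$ is an endomorphism of the bimodule $X_d$. It corresponds to a fixed vector of degree $2d<k$, so it is an intertwiner of $S_n^+$, and hence a scalar. By \eqref{eq::diagonal} and rotation, $\mu(i_a=i_{a+d})\leq2/n$ for all $a$.

\smallskip
(2) Fix all indices except $i_a$, and suppose that they take $b<k$ values. By $S_n$-invariance, $f$ has the same value $c$ at the $n-b$ other choices of $i_a$. The sum over $i_a$ is zero, so by the Cauchy--Schwarz inequality the $b$ repeated choices contribute at least $(n-b)^2|c|^2/b$ to $\|f\|^2$. Hence $i_a$ differs from all other indices with probability at most $k/n$.

Combining this with (1), we find that $k=2m$ is even, with $m\geq3$, and that
\begin{equation}\label{eq::antipodal}
\mu(i_a\neq i_{a+m})\leq\eps\qquad\text{for all }a.
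\end{equation}

\smallskip
(3) Let $Q$ be the projection onto $X_m$. The endomorphism algebra of $X_m$ over $K$ is the orthogonal sum $\CC Q\oplus N$. It contains a non-zero projection $e$ with $\tau:=\Tr e/\Tr Q\leq1/2$. We take $f=e-\tau Q\in N$. Then $f^2\geq\tau^2Q$ and $\Tr f^2=(1-\tau)\Tr e$. By \eqref{eq::diagonal} and \eqref{eq::antipodal},
\[ \eps\geq\mu(i_0\neq i_m)\geq\tau(1-2/n), \]
so $\tau\leq2\eps$.

The value $f(\bi)$ is the matrix entry in row $(i_0,i_1,\dots,i_m)$ and column $(i_0,i_{-1},\dots,i_{-m})$. Let $s$ be the diagonal matrix whose entry at $(j_0,\dots,j_m)$ is $1$ if $j_1<j_{m-1}$ and $-1$ otherwise. By (1) and \eqref{eq::antipodal}, with probability at least $1-3\eps$ we have
\[ i_1=i_{-(m-1)}\neq i_{m-1}=i_{-1}. \]
In that event, $s$ has opposite signs at the row and the column. Therefore
\[ \Tr(sfsf)\leq-(1-6\eps)\Tr f^2\leq-\tfrac12(1-6\eps)\Tr e . \]
On the other hand,
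\[ \Tr(sfsf)=\Tr(sese)-2\tau\Tr(sesQ)+\tau^2\Tr(sQsQ)\geq-2\tau\Tr e . \]
Thus $1-6\eps\leq4\tau\leq8\eps$, which contradicts $\eps<1/14$.
\end{proof}

\end{document}
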